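\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\lcm}{lcm}

\title{{\large\bf Multiple list colouring of bipartite graphs:\\ $(2m,m)$-choosability for every $m$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $(2m,m)$-choosable if, from any lists of $2m$ colours, each vertex can pick $m$ colours so that adjacent vertices share none. Alon, Tuza and Voigt showed that each bipartite graph has this property for some $m$. The $(2m,m)$-choosable graphs were characterized by Voigt for odd $m$, and by Cranston for $m=2$. This paper determines them for every $m$, up to a constant factor in their size. Let $G$ be a connected bipartite graph, and let $\rho$ be the order of its core when each maximal path of degree $2$ vertices is counted as one vertex. We prove that $G$ is $(2m,m)$-choosable if all positive integers up to $\rho^{7\rho}$ divide $m$, and only if all positive integers up to $\rho^{c\rho}$ divide $m$, where $c>0$ is an absolute constant. Hence the least such $m$ is $\exp(\rho^{\Theta(\rho)})$ for every $G$, and the doubly exponential bound of Alon, Tuza and Voigt has the right order. It also follows that for $a=2b$ the $(am,bm)$-conjecture of Erd\H{o}s, Rubin and Taylor holds up to an additive term depending only on $b$.
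\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. A map $L$ that gives each vertex $v$ of a graph $G$ a set $L(v)$ of $a$ colours is an {\em $a$-list assignment}. An {\em $(L,b)$-colouring} $\phi$ picks a $b$-subset $\phi(v)$ of each list $L(v)$, with disjoint sets on adjacent vertices. If every $a$-list assignment $L$ admits an $(L,b)$-colouring, then $G$ is {\em $(a,b)$-choosable}, or simply {\em $a$-choosable} when $b=1$. List colouring goes back to Vizing \cite{Vizing} and to Erd\H{o}s, Rubin and Taylor \cite{ERT}. A graph with an edge can be $(a,b)$-choosable only if $a\ge 2b$, and $a=2b$ is possible only for bipartite graphs. So the first case of the theory is to decide which bipartite graphs are $(2m,m)$-choosable.

Deleting a vertex of degree $1$ does not affect $(2m,m)$-choosability. What remains of a connected graph when such deletions are no longer possible is its {\em core}. We write $\Theta_{r,s,t}$ for the union of three internally disjoint paths of lengths $r,s,t$ with the same two ends. For odd $m$ the answer is known. The case $m=1$ of the next theorem is from \cite{ERT}, and the rest is due to Tuza and Voigt \cite{TV} and Voigt \cite{Voigt}.

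\begin{theorem}[\cite{ERT,TV,Voigt}]
\label{thm-odd}
Assume $m$ is odd. A connected graph is $(2m,m)$-choosable if and only if its core is $K_1$, an even cycle, or $\Theta_{2,2,2p}$ with $p\ge1$. These graphs are also $(2m,m)$-choosable for all even $m$.
\end{theorem}

For even $m$ there are more such graphs. Voigt \cite{Voigt} conjectured that the minimal bipartite graphs that are not $2$-choosable, the bipartite {\em $3$-choice critical} graphs, are $(2m,m)$-choosable for all even $m$. Meng, Puleo and Zhu \cite{MPZ} showed that some of them are not $(4,2)$-choosable, and Xu and Zhu \cite{XZ} showed that the others satisfy Voigt's conjecture. Cranston \cite{Cranston} listed all $(4,2)$-choosable graphs, confirming a conjecture from \cite{MPZ}. We know of no description for any even $m>2$. By a theorem of Alon, Tuza and Voigt \cite{ATV}, each bipartite graph is $(2m,m)$-choosable for some $m$, and for a graph of order $n$ their proof gives an $m$ with $\log\log m=O(n\log n)$. No single $m$ serves all bipartite graphs \cite{Cranston}. This leaves the question of how the admissible values of $m$ depend on the graph. We answer it for all graphs and all $m$, up to a constant factor in the following parameter.

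\begin{definition}
Let $G$ be a connected graph, and let $V_3$ be the set of vertices that have degree at least $3$ in the core of $G$. The components of the core minus $V_3$ are the {\em threads} of $G$. The {\em reduced order} $\rho(G)$ is $|V_3|$ plus the number of threads.
\end{definition}

For example, $\rho(K_{2,n})=n+2$ for $n\ge3$, and $\rho(G)=|V(G)|$ if $G$ has minimum degree at least $3$.

\begin{theorem}
\label{thm-main}
There is a constant $c>0$ such that the following hold for every positive integer $m$ and every connected bipartite graph $G$, where $\rho=\rho(G)$.
\begin{enumerate}
\item If every positive integer up to $\rho^{7\rho}$ divides $m$, then $G$ is $(2m,m)$-choosable.
\item If $G$ is $(2m,m)$-choosable, then every positive integer up to $\rho^{c\rho}$ divides $m$.
\end{enumerate}
\end{theorem}

Let $q=q(m)$ be the least positive integer that does not divide $m$. Theorem \ref{thm-main} says that there is a threshold of order $\log q/\log\log q$: connected bipartite graphs whose reduced order is well below it are all $(2m,m)$-choosable, and those whose reduced order is well above it all fail. At this precision, neither the size of $m$ nor the shape of $G$ matters. The first part combines the methods of \cite{ATV} and \cite{MPZ}. The second part is the main new result.

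\begin{corollary}
\label{cor-least}
Let $m(G)$ be the least $m$ for which a connected bipartite graph $G$ is $(2m,m)$-choosable. Then $\log\log m(G)=\Theta(\rho\log\rho)$, uniformly as $\rho=\rho(G)\to\infty$.
\end{corollary}

So the bound from \cite{ATV} has the right order for $K_{2,n}$, for $K_{n,n}$, and for every connected bipartite graph of minimum degree at least $3$.

The {\em $(am,bm)$-conjecture} of \cite{ERT} states that $(a,b)$-choosability implies $(am,bm)$-choosability. Dvo\v{r}\'ak, Hu and Sereni \cite{DHS} gave the first counterexample. Recently Gu and Xu \cite{GX} and Hu and Li \cite{HL} showed that it fails even if extra colours are allowed. By \cite{HL}, for $k\ge3$, $t\ge0$ and every $m\ge 8t+2$, some $k$-choosable graph is not $(km+t,m)$-choosable. Thus for $k$-choosable graphs no multiplier $m\ge2$ works, and no bounded number of extra colours is enough. When $a=2b$, both of these weaker statements are true.

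\begin{corollary}
\label{cor-ERT}
For every positive integer $b$ there is a positive integer $t$ such that every $(2b,b)$-choosable graph is $(2tm,tm)$-choosable and $(2m+2t,m)$-choosable for all $m\ge1$.
\end{corollary}

A {\em strong minor} of $G$ is a graph obtained from a subgraph of $G$ by repeatedly deleting a vertex and identifying its neighbours \cite{Cranston}. The characterizations for $m=1$ and $m=2$ are finite, and the same is true for every $m$.

\begin{corollary}
\label{cor-finite}
For every $m$ there is a finite set $\mathcal F_m$ of graphs such that a bipartite graph is $(2m,m)$-choosable if and only if it has no strong minor in $\mathcal F_m$. For fixed $m$, $(2m,m)$-choosability can be decided in linear time.
\end{corollary}

Theorem \ref{thm-main} is not an exact characterization: the constant $c$ given by our proof is very small, and we have not tried to improve it. We also do not decide whether the $(am,bm)$-conjecture holds exactly for all pairs with $a=2b$.

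\section{Proof of Theorem \ref{thm-main}}

Both parts of the theorem come down to the problem of cutting several sets exactly in half at once. For the first part, we divide the colours between the two sides of $G$. Each vertex of $V_3$ and each thread asks for at most two quantities to be halved, and $O(\rho)$ quantities can be halved together if $m$ has enough divisors. For the second part, we start from a small family of sets that cannot be halved together, and we force any colouring of $G$ to halve them. Each set is placed at a leaf of a spanning tree of $G$.

For a function $f$ on colours and a set $\Gamma$ of colours, we write $f(\Gamma)=\sum_{\gamma\in\Gamma}f(\gamma)$. The following observation is used throughout.

\begin{observation}
\label{obs}
Assume $\phi$ is an $(L,m)$-colouring, $uv$ is an edge, and $L(u)=L(v)$ has size $2m$. Then $\phi(v)=L(u)-\phi(u)$.
\end{observation}

\begin{definition}[\cite{MPZ}]
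Let $L$ be a list assignment on a path $P=v_1v_2\ldots v_p$ with $p$ odd. Let $\Lambda=\bigcap_i L(v_i)$. A colour $\gamma\in L(v_1)-\Lambda$ belongs to $X$ if the first index $i$ with $\gamma\notin L(v_i)$ is even. A colour $\gamma\in L(v_p)-\Lambda$ belongs to $X'$ if the last such index is even.
\end{definition}

\begin{lemma}[\cite{MPZ}]
\label{lem-path}
Assume $m$ is even, $p$ is odd, and $L$ is a $2m$-list assignment on $P=v_1v_2\ldots v_p$. If $S$ and $T$ are $m$-sets of colours with
\begin{equation}
\label{eq-dam}
|X\cap S|+|X'\cap T|+|\Lambda\cap(S\cup T)|\le\max\{m,\ |X|+|X'|+|\Lambda|-m\},
\end{equation}
then $P$ has an $(L,m)$-colouring $\phi$ with $\phi(v_1)\cap S=\phi(v_p)\cap T=\emptyset$.
\end{lemma}

This combines the lemmas on paths in Sections 2 and 3 of \cite{MPZ}, which are also collected in Section 2 of \cite{XZ}. In the notation used there, the left side of (\ref{eq-dam}) is the damage of $(S,T)$, and the right side is a lower bound for $S_L(P)-pm$.

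The next lemma is a variant of the partition argument in \cite{ATV}.

\begin{lemma}
\label{lem-halve}
Let $f_1,\ldots,f_d$ be functions from a finite set $\mathcal C$ to $\{0,1,2\}$ with $f_i(\mathcal C)=2m$ for all $i$. If every positive integer up to $4(4d+1)^d$ divides $m$, then there is a set $\Gamma\subseteq\mathcal C$ with $f_i(\Gamma)=m$ for all $i$.
\end{lemma}

\begin{proof}
Give $\gamma\in\mathcal C$ the vector $(f_i(\gamma)-f_1(\gamma))_{i=1}^d\in[-2,2]^d$. Call a subset of $\mathcal C$ {\em balanced} if its vectors sum to zero. Then $\mathcal C$ is balanced. By the Steinitz lemma \cite{GS}, vectors of norm at most $1$ in a $d$-dimensional normed space that sum to zero can be ordered so that all partial sums have norm at most $d$. So a balanced set can be ordered with all partial sums in $[-2d,2d]^d$. If it has more than $(4d+1)^d$ elements, then two partial sums coincide, and it splits into two smaller balanced sets.

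Hence $\mathcal C$ has a partition into balanced blocks of size at most $(4d+1)^d$. All the functions $f_i$ have the same sum on a block. This sum, the {\em weight} of the block, is at most $D=2(4d+1)^d$, and the weights add up to $2m$.

Let $M=\lcm(1,\ldots,D)$. There is a prime in $(D,2D]$, and it divides $m/M$, so $m\ge DM$. In any collection of blocks of total weight at least $m$, the blocks of some weight $j\in\{1,\ldots,D\}$ have total weight at least $M$, and $M/j$ of them have total weight exactly $M$. We can therefore remove $m/M$ groups of weight $M$, one after another. Their union is the required set $\Gamma$.
\end{proof}

The key lemma of the paper shows that a divisibility condition of this strength is needed.

\begin{lemma}
\label{main-lemma}
Assume $n\ge2$, and $h$ is a positive integer that is not divisible by some positive integer $q\le n^n$. Let $W$ be a set of size $4h$. Then there is a nonempty family $\mathcal Z$ of at most $4000n$ subsets of $W$, each of size $2h$, such that
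\begin{itemize}
\item $W-Z\in\mathcal Z$ for every $Z\in\mathcal Z$, and
\item no set $S$ satisfies $|S\cap Z|=h$ for all $Z\in\mathcal Z$.
\end{itemize}
\end{lemma}

We postpone its proof to Section \ref{sec-key}.

\subsection{Proof of the first part of Theorem \ref{thm-main}}

We may assume that $G$ is its own core. If $V_3=\emptyset$, then $G$ is $K_1$ or an even cycle, and Theorem \ref{thm-odd} applies. So assume $V_3\ne\emptyset$. Then $\rho\ge3$, every thread is a path, and $m$ is even. Let $A,B$ be the two sides of $G$, let $L$ be a $2m$-list assignment, and let $\mathcal C$ be the union of the lists.

Let $U$ consist of $V_3$ and one end vertex of each thread of even order. Every component of $G-U$ is a path $P=v_1\ldots v_p$ with $p$ odd. It is joined to $U$ by exactly two edges, $uv_1$ and $v_pu'$, where possibly $u=u'$. The vertices $u$ and $u'$ lie on the same side of $G$. With $X,X',\Lambda$ computed for $P$, let $\omega_P:\mathcal C\to\{0,1,2\}$ be the sum of the indicator functions of
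$$X\cap L(u),\qquad X'\cap L(u'),\qquad \Lambda\cap(L(u)\cup L(u')).$$
Its values are at most $2$ because $\Lambda$ is disjoint from $X\cup X'$. If $S=\Gamma\cap L(u)$ and $T=\Gamma\cap L(u')$ for some $\Gamma\subseteq\mathcal C$, then the left side of (\ref{eq-dam}) equals $\omega_P(\Gamma)$.

Choose $f_P:\mathcal C\to\{0,1,2\}$ with $f_P(\mathcal C)=2m$, so that $f_P\ge\omega_P$ if $\omega_P(\mathcal C)\le2m$, and $f_P\le\omega_P$ otherwise. Whenever $f_P(\Gamma)=m$, we have
\begin{equation}
\label{eq-omega}
\omega_P(\Gamma)\le\max\{m,\ \omega_P(\mathcal C)-m\}\le\max\{m,\ |X|+|X'|+|\Lambda|-m\}.
\end{equation}

Consider the functions $f_P$ together with the indicator functions of the lists $L(u)$, $u\in U$. There are $d\le2\rho$ of them. As $\rho\ge3$, we have $4(4d+1)^d\le4\rho^{6\rho}\le\rho^{7\rho}$. By Lemma \ref{lem-halve}, there is a set $\Gamma$ on which each of these functions has sum $m$. The same is then true of $\mathcal C-\Gamma$.

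Colour $u\in U\cap A$ with $L(u)\cap\Gamma$, and colour $u\in U\cap B$ with $L(u)-\Gamma$. This is an $(L,m)$-colouring of $G[U]$. By (\ref{eq-omega}), applied to $\Gamma$ or to $\mathcal C-\Gamma$, and by Lemma \ref{lem-path}, it extends to every component of $G-U$. This proves the first part. \qed

\subsection{Proof of the second part of Theorem \ref{thm-main}}

We prove the following explicit form.

\begin{theorem}
\label{thm-second}
Assume $n\ge2$ and $G$ is a connected bipartite graph with $\rho(G)\ge3\cdot10^9\,n$. If some positive integer $q\le n^n$ does not divide $m$, then $G$ is not $(2m,m)$-choosable.
\end{theorem}

To deduce the second part of Theorem \ref{thm-main}, let $\rho_0=6\cdot10^9$. If $\rho\ge\rho_0^2$, take $n=\lfloor2\rho/\rho_0\rfloor\ge\rho/\rho_0\ge\sqrt\rho$, so that $n^n\ge\rho^{\rho/(2\rho_0)}$. It then suffices to choose $c\le1/(2\rho_0)$ so small that $\rho^{c\rho}<2$ for all $\rho<\rho_0^2$.

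Two lemmas are needed. The first one says that any graph that is not $2$-choosable can be used to force two counts to be equal.

\begin{lemma}
\label{lem-gate}
Assume $H$ is a connected bipartite graph that is not $2$-choosable, and $v\in V(H)$. Let $M,C,C'$ be disjoint sets of colours with $|C|=|C'|=k\ge1$ and $|M|+2k=2m$. Then $H$ has a $2m$-list assignment $L$ in which each list $L(u)$ is the disjoint union of $M$ and two $k$-sets $C_u,C'_u$, with $C_v=C$ and $C'_v=C'$, such that every $(L,m)$-colouring $\phi$ has the following properties.
\begin{enumerate}
\item $|\phi(u)\cap C_u|=|\phi(u)\cap C'_u|$ for every vertex $u$.
\item For every edge $uw$, the sets $\phi(u)\cap M$ and $\phi(w)\cap M$ partition $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_0$ be a $2$-list assignment from which $H$ cannot be coloured. Form a digraph on the pairs $(u,\alpha)$ with $\alpha\in L_0(u)$, with an arc from $(u,\alpha)$ to $(w,\beta)$ whenever $uw\in E(H)$ and $L_0(w)=\{\alpha,\beta\}$. This is the implication digraph of an unsatisfiable $2$-SAT formula. By \cite{APT}, some closed directed walk contains a literal and its negation. In other words, there is a closed directed walk $(u_i,\alpha_i)_{i\in\mathbb Z_s}$ that contains both pairs belonging to some vertex $u^*$. Note that $L_0(u_i)=\{\alpha_{i-1},\alpha_i\}$.

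Take pairwise disjoint $k$-sets $C(\alpha)$, disjoint from $M$, and let
$$L(u_i)=M\cup C(\alpha_{i-1})\cup C(\alpha_i).$$
Add the other vertices of $H$ one at a time, each with a copy of the list of an earlier neighbour. After renaming colours, the two $k$-sets at $v$ are $C$ and $C'$.

Let $\phi$ be an $(L,m)$-colouring. Let $x_i,y_i,z_i$ be the numbers of colours of $\phi(u_i)$ in $C(\alpha_i)$, $C(\alpha_{i-1})$ and $M$, respectively, so that $x_i+y_i+z_i=m$. The edge $u_iu_{i+1}$ gives
$$x_i+y_{i+1}\le k,\qquad z_i+z_{i+1}\le|M|,$$
and therefore $y_i+x_{i+1}\ge2m-k-|M|=k$. Summing over $i$, we find that $\sum_i(x_i+y_i)$ is both at most and at least $sk$. So all three inequalities are equalities for every $i$. In particular $x_i-y_i=x_{i+1}-y_{i+1}$, and $x_i-y_i$ is constant along the walk. It takes opposite values at the two pairs belonging to $u^*$, so it is zero.

Thus the first property holds at the vertices of the walk, and the second holds on its edges. By Observation \ref{obs}, the first property passes to the added vertices, and the second holds on the edges along which lists were copied. These edges and the edges of the walk form a connected spanning subgraph. So $\phi(u)\cap M$ is one fixed set on one side of $H$, and its complement in $M$ on the other side. This gives the second property for all edges.
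\end{proof}

\begin{lemma}
\label{lem-split}
Let $R$ be a tree, and consider $N\ge1$ paths in $R$, not necessarily distinct, each with at least one edge. Assume that every edge lies on at most $N/200$ of them. Then $R$ is the union of two subtrees with exactly one common vertex, each of which contains at least $N/200$ of the paths.
\end{lemma}

\begin{proof}
The paths have $2N$ ends, counted with multiplicity. Choose a vertex $x$ such that each component of $R-x$ contains at most $N$ of these ends. A path that meets a component $D$ without being contained in it uses the edge from $x$ to $D$. So there are at most $N/200$ such paths for each $D$.

If some component $D$ contains at least $N/200$ paths, take the subtrees $R[V(D)\cup\{x\}]$ and $R-V(D)$. At most $N/2+N/200$ paths meet $D$, so the second subtree also contains enough paths.

Otherwise each component meets at most $N/100$ paths, and each path meets one or two components. Make each component red or blue, uniformly and independently. Let $\xi$ count the paths that meet only red components. The mean of $\xi$ is at least $N/4$, and its variance is at most $N\cdot(N/50)\cdot(1/4)=N^2/200$. By Chebyshev's inequality, $\Pr(\xi<N/8)\le64/200<1/2$, and the same holds for blue. So for some outcome, the red components with $x$ and the blue components with $x$ form subtrees that contain at least $N/8$ paths each.
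\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-second}.}
We may assume that $G$ is its own core. It suffices to find a subgraph of $G$ with a $2m$-list assignment $L$ that admits no $(L,m)$-colouring. Let $\lambda=4000n$.

\begin{claim}
$G$ has a spanning tree with at least $\rho(G)/9$ leaves.
\end{claim}

\begin{proof}
Let $n_3=|V_3|$, which is positive, and let $n_2$ be the number of threads. Bankevich and Karpov \cite{BK} proved that a connected graph with at least two vertices, $s$ of which have degree different from $2$, has a spanning tree with at least $(s-2)/4+2$ leaves. So $G$ has a spanning tree with $\ell\ge n_3/4$ leaves. At most $n_3-1$ threads have all their incident edges in this tree, since otherwise the tree contains a cycle. Every other thread contains a leaf, so $\ell\ge n_2-n_3$. Hence $\rho(G)=(n_2-n_3)+2n_3\le9\ell$.
\end{proof}

Name the sides $A,B$ of $G$ so that the set $Y$ of leaves of this tree that lie in $B$ has size
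$$|Y|\ge\rho(G)/18\ge200^2\lambda.$$
Deleting $Y$ from the tree leaves a tree $R$ that contains $A$. For each $y\in Y$, fix two distinct neighbours of $y$ in $G$, and let $P_y$ be the path in $R$ between them. We call $y$ an {\em ear}, and these two neighbours its {\em ends}. Both ends lie in $A$.

\medskip
\noindent{\bf Case 1.} Some edge $e$ of $R$ lies on at least $\lambda$ of the paths $P_y$.

Let $W$ and $\mathcal Z$ be given by Lemma \ref{main-lemma} with $h=m$, and fix $Z_0\in\mathcal Z$. Give the list $Z_0$ to all vertices of one component of $R-e$, and the list $W-Z_0$ to all vertices of the other. Give each $Z\in\mathcal Z$ as a list to a different ear $y$ with $e\in E(P_y)$.

Suppose $\phi$ is an $(L,m)$-colouring. By Observation \ref{obs}, all vertices of $A$ in one component of $R-e$ receive the same set. Let $S$ be the union of the two sets obtained in this way, so $|S|=2m$. The ear with list $Z$ has one end in each component, and hence $|S\cap Z|\le m$. The same holds for $W-Z$. So $|S\cap Z|=m$ for all $Z\in\mathcal Z$, which contradicts Lemma \ref{main-lemma}.

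\medskip
\noindent{\bf Case 2.} Every edge of $R$ lies on fewer than $\lambda$ of the paths $P_y$.

By Lemma \ref{lem-split}, $R$ is the union of subtrees $R_0$ and $R'$ with one common vertex $r$, each containing at least $200\lambda$ of the paths. Apply the lemma again to $R'$ and the paths in it. Then $R'$ is the union of subtrees $R_1$ and $R_2$ with one common vertex $r'$, each containing at least $\lambda$ of the paths. Choose the notation so that $r\in V(R_1)$. It may happen that $r=r'$.

For $i=1,2$, let $H_i$ be obtained from $R_i$ by adding the ears $y$ with $P_y\subseteq R_i$, each joined to its two ends. No ear is used twice. Each $H_i$ is a tree with at least three ears added, so it has at least $|V(H_i)|+2$ edges. By Theorem \ref{thm-odd}, neither $H_1$ nor $H_2$ is $2$-choosable.

Let $K$ and $J$ be disjoint $m$-sets of colours. Assign lists to $H_2$ by Lemma \ref{lem-gate}, with $v=r'$, $M=\emptyset$, $C=K$ and $C'=J$. Every $(L,m)$-colouring $\phi$ of $H_2$ has $|\phi(r')\cap K|=m/2$. If $m$ is odd, we are done.

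So assume $m$ is even. Assign lists to $H_1$ by Lemma \ref{lem-gate}, with $v=r'$, $M=K$, and $C,C'$ two halves of $J$. The two assignments agree at $r'$. The list of $r$ has the form $K\cup Q\cup Q'$ with $|Q|=|Q'|=m/2$. By the two properties in Lemma \ref{lem-gate}, every $(L,m)$-colouring $\phi$ of $H_1\cup H_2$ satisfies
\begin{equation}
\label{eq-root}
|\phi(r)\cap K|=m/2,\qquad|\phi(r)\cap Q|=|\phi(r)\cap Q'|=m/4.
\end{equation}
If $4\nmid m$, we are done again.

So assume $m=4h$. Then $q\nmid h$. Let $\mathcal Z$ be given by Lemma \ref{main-lemma} for this $h$ and for $W=K$. Root $R_0$ at $r$, and assign the remaining lists as follows.
\begin{itemize}
\item Each vertex $u\in A\cap V(R_0)$ other than $r$ gets $K\cup Q'\cup Q_u$, where $Q_u$ is a set of $2h$ new colours, different for different $u$. If $r\in A$, we put $Q_r=Q$.
\item Each vertex of $B\cap V(R_0)$ other than $r$ gets the list of its parent.
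\item For each $Z\in\mathcal Z$, choose a different ear $y_Z$ whose path lies in $R_0$. If its ends are $u$ and $v$, it gets the list $(K-Z)\cup Q'\cup Q_u\cup Q_v$.
\end{itemize}
All these lists have $8h=2m$ colours. Suppose $\phi$ is an $(L,m)$-colouring of the subgraph to which lists have been assigned. Let $S=\phi(r)$ if $r\in A$, and let $S=L(r)-\phi(r)$ if $r\in B$. In both cases (\ref{eq-root}) gives $|S\cap K|=2h$ and $|S\cap Q'|=h$.

\begin{claim}
\label{claim-inherit}
For every $u\in A\cap V(R_0)$, we have $\phi(u)\cap(K\cup Q')\subseteq S$ and $|\phi(u)\cap Q_u|\ge h$.
\end{claim}

\begin{proof}
We prove the inclusion by induction on the depth of $u$. It is clear if $u=r$ or if $u$ is a child of $r$. Otherwise let $w$ be the parent of $u$, and let $u'$ be the parent of $w$. By Observation \ref{obs}, $\phi(w)$ contains every colour of $K\cup Q'$ that is not in $\phi(u')$. So $\phi(u)\cap(K\cup Q')\subseteq\phi(u')\cap(K\cup Q')\subseteq S$.

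As $|S\cap(K\cup Q')|=3h$ and $|\phi(u)|=4h$, the second statement follows.
\end{proof}

Let $Z\in\mathcal Z$, and let $u,v$ be the ends of $y_Z$. The list $L(y_Z)$ contains $L(u)-Z$ and $Q_v$, and these two sets are disjoint. By Claim \ref{claim-inherit},
$$|L(y_Z)\cap(\phi(u)\cup\phi(v))|\ \ge\ |\phi(u)-Z|+|\phi(v)\cap Q_v|\ \ge\ m-|S\cap Z|+h.$$
The left side is at most $m$, because $y_Z$ receives $m$ other colours from its list. So $|S\cap Z|\ge h$. The same holds for $K-Z$, and $|S\cap K|=2h$. Hence $|S\cap Z|=h$ for all $Z\in\mathcal Z$, which contradicts Lemma \ref{main-lemma}. This proves Theorem \ref{thm-second}, and with it Theorem \ref{thm-main}. \qed

\subsection{Proofs of the corollaries}

Corollary \ref{cor-least} follows from Theorem \ref{thm-main} and Chebyshev's estimate $\log\lcm(1,\ldots,x)=\Theta(x)$.

\medskip
\noindent{\bf Proof of Corollary \ref{cor-ERT}.}
Let $t$ be the least common multiple of the positive integers up to $q(b)^{7/c}$. Let $G$ be $(2b,b)$-choosable. Then $G$ is bipartite, and we may assume that it is connected. The second part of Theorem \ref{thm-main} gives $\rho^{c\rho}<q(b)$, so $\rho^{7\rho}<q(b)^{7/c}$. By the first part, $G$ is $(2m',m')$-choosable for every multiple $m'$ of $t$. For any $m$, there is such a multiple with $m\le m'<m+t$. Hence $G$ is $(2m+2t,m)$-choosable. \qed

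\medskip
\noindent{\bf Proof of Corollary \ref{cor-finite}.}
Every strong minor of a $(2m,m)$-choosable graph is $(2m,m)$-choosable \cite{MPZ,Cranston}. The cycle rank $|E(G)|-|V(G)|+1$ of a connected graph $G$ is at most $\rho(G)^2$. So by Theorem \ref{thm-main}, there is a number $\mu=\mu(m)$ that bounds the cycle rank of all connected $(2m,m)$-choosable graphs.

The connected bipartite graphs of minimum degree at least $2$ and cycle rank at most $\mu+1$ are subdivisions of finitely many multigraphs, with loops allowed. Fix one such multigraph, and fix the parities of the lengths of the paths that replace its edges. A subdivision is then described by its vector of lengths. If one vector is coordinatewise at most another, then the first graph is a strong minor of the second. By Dickson's lemma, the vectors of the subdivisions that are not $(2m,m)$-choosable have finitely many minimal elements. Let $\mathcal F_m$ consist of the corresponding graphs, over all choices of multigraph and parities.

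A graph with a strong minor in $\mathcal F_m$ is not $(2m,m)$-choosable. Conversely, let $G$ be bipartite and not $(2m,m)$-choosable, and take a minimal subgraph that is not $(2m,m)$-choosable. It is connected and has minimum degree at least $2$. Deleting an edge of one of its cycles shows that its cycle rank is at most $\mu+1$. So it has a strong minor in $\mathcal F_m$.

To test a graph, check that it is bipartite and that each component has cycle rank at most $\mu$. Then compute the core of each component and compare its vector of lengths with the finitely many minimal vectors. This takes linear time. \qed

\section{Proof of Lemma \ref{main-lemma}}
\label{sec-key}

We first encode an arbitrary integer $q$ in a small system of linear equations.

\begin{definition}
A {\em $q$-system} is a system of homogeneous linear equations with coefficients in $\{-1,0,1\}$ whose integer solutions are exactly the integer multiples of one vector, the {\em generator}, which has positive integer entries with sum $q$. Its {\em size} is the number of equations plus the number of variables.
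\end{definition}

Repeated doubling gives $q$-systems of size $O(\log q)$, but we need size $O(\log q/\log\log q)$. The recursion below, which runs through the subsets of a set in order of size, is adapted from H{\aa}stad's threshold gates with large weights \cite{Hastad}. Alon and Vu \cite{AV} used his idea to construct ill-conditioned matrices and indecomposable regular hypergraphs of large degree. Here a prescribed value of $q$ has to be reached exactly.

\begin{lemma}
\label{lem-system}
If $n\ge2$ and $1\le q\le n^n$, then there is a $q$-system of size less than $768n$.
\end{lemma}

\begin{proof}
Choose $s=2^d$ with $64n\le s<128n$. Let $S_1,\ldots,S_N$ be the subsets of $[d]=\{1,\ldots,d\}$ with at least $d/2$ elements, in order of nondecreasing size. Then $N\ge s/2$, and $S_i\subseteq S_j$ implies $i\le j$. Define integers $c_1,\ldots,c_N$ by
\begin{equation}
\label{eq-rec}
c_1=1,\qquad c_{j+1}=\sum_{i:\,S_i\subseteq S_j}(-2)^{|S_i|}c_i.
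\end{equation}

\begin{claim}
\label{claim-growth}
For $1\le j<N$, we have $4\sqrt n\,|c_j|\le|c_{j+1}|\le2s|c_j|$.
\end{claim}

\begin{proof}
By induction on $j$, we have $\sum_{i<j}|c_i|\le|c_j|/3$. In (\ref{eq-rec}), the term with $i=j$ has absolute value $2^{|S_j|}|c_j|$. The other terms have $|S_i|<|S_j|$, so their absolute values add up to at most one sixth of this. The claim follows, because $8\sqrt n\le\sqrt s\le2^{|S_j|}\le s$.
\end{proof}

As $N-1\ge2n$, we get $|c_N|\ge n^n\ge q$. Assume for now that $q\ge2s$, and let $J$ be the largest index with $2s|c_J|\le q$. Then $J<N$, and Claim \ref{claim-growth} gives
\begin{equation}
\label{eq-J}
q<4s^2|c_J|.
\end{equation}
Take variables $u_1,\ldots,u_J$ and $y_Z$ for $Z\subseteq[d]$, and the equations
\begin{align}
\sum_{Z\supseteq S_j}y_Z&=u_j&&(1\le j\le J),\label{eq-a}\\
\sum_{Z\supseteq T}y_Z&=0&&(T\subseteq[d],\ T\notin\{S_1,\ldots,S_J\}),\label{eq-b}\\
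\sum_{Z\subseteq[d]}(-1)^{|S_j\cap Z|}y_Z&=u_{j+1}&&(1\le j<J).\label{eq-c}
\end{align}
By M\"obius inversion, (\ref{eq-a}) and (\ref{eq-b}) together are equivalent to
$$y_Z=\sum_{j\le J:\ S_j\supseteq Z}(-1)^{|S_j-Z|}u_j\qquad(Z\subseteq[d]).$$
By the binomial theorem, $(-1)^{|S_j\cap Z|}=\sum_{T\subseteq S_j\cap Z}(-2)^{|T|}$. So when (\ref{eq-a}) and (\ref{eq-b}) hold, the left side of (\ref{eq-c}) is
$$\sum_{T\subseteq S_j}(-2)^{|T|}\sum_{Z\supseteq T}y_Z=\sum_{i:\,S_i\subseteq S_j}(-2)^{|S_i|}u_i.$$
Comparing with (\ref{eq-rec}), we see that (\ref{eq-c}) then says that $u_j=c_ju_1$ for all $j\le J$.

Therefore the integer solutions are exactly the integer multiples of the solution with $u_1=1$. In that solution $|y_Z|\le\sum_{j\le J}|c_j|\le\frac43|c_J|$ for every $Z$. So the sum $\sigma$ of the absolute values of its entries satisfies
$$\sigma\le\tfrac43(s+1)|c_J|\le2s|c_J|\le q.$$
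If $q<2s$, we use instead the system with the single variable $u_1$ and no equations. Then $J=1$ and $\sigma=1\le q$, and (\ref{eq-J}) still holds.

Replace some variables by their negatives, so that the solution with $u_1=1$ is nonnegative. Now $u_j=|c_j|u_1$, and the sum of all the variables is $\sigma u_1$. It remains to add variables whose sum is $(q-\sigma)u_1$. Expand $q-\sigma$ greedily as $\sum_{j\le J}b_j|c_j|$, starting from $j=J$. This is possible because $c_1=1$. By (\ref{eq-J}) and Claim \ref{claim-growth}, we have $0\le b_j<4s^2=2^r$, where $r=2d+2$. Write $b_j=\sum_{i=1}^r\beta_{ij}2^{r-i}$ with $\beta_{ij}\in\{0,1\}$. Add variables $w_1,\ldots,w_r$ and the equations
$$w_i=\sum_{i'<i}w_{i'}+\sum_{j\le J}\beta_{ij}u_j\qquad(1\le i\le r).$$
They make each $w_i$ a nonnegative integer multiple of $u_1$. They also give $\sum_{i'\le i}w_{i'}=2\sum_{i'<i}w_{i'}+\sum_j\beta_{ij}u_j$, and hence
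$$\sum_{i=1}^rw_i=\sum_{i=1}^r2^{r-i}\sum_{j\le J}\beta_{ij}u_j=\sum_{j\le J}b_j|c_j|u_1=(q-\sigma)u_1.$$

Finally, delete the variables that vanish in the solution with $u_1=1$. They vanish in all solutions, so the solutions are otherwise unchanged. The result is a $q$-system with at most $2s+r$ variables and at most $2s+r$ equations. As $r\le s$, its size is at most $6s<768n$.
\end{proof}

We now prove Lemma \ref{main-lemma}. Write $2h=kq+g$ with $k\ge0$ and $0\le g<q$. By Lemma \ref{lem-system}, there is a $q$-system of size less than $768n$, with generator $(a_j)$. If $g>0$, there is also a $g$-system of size less than $768n$, with generator $(a'_j)$. If $g=0$, we omit the second system.

Split $W$ into two sets $W_0$ and $W_0^*$ of size $2h$, and fix a bijection between them. For $X\subseteq W_0$, let $X^*$ be its image in $W_0^*$. Partition $W_0$ into {\em classes}, one for each variable. The $j$th variable of the $q$-system gets a class of size $ka_j$, and the $j$th variable of the $g$-system gets a class of size $a'_j$. Empty classes are allowed. For each equation $E$ of either system, let $X_E$ be the union of the classes whose variables have coefficient $1$ in $E$, and let $Y_E$ be the union of those with coefficient $-1$. The class sizes solve both systems, so $|X_E|=|Y_E|$.

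Let $\mathcal Z$ consist of the sets
$$W_0,\qquad(W_0-C)\cup C^*\ \text{ for each class }C,\qquad(W_0-X_E)\cup Y_E^*\ \text{ for each equation }E,$$
together with their complements in $W$. All these sets have size $2h$, and $|\mathcal Z|\le2(1+2\cdot768n)\le4000n$.

Suppose that $|S\cap Z|=h$ for all $Z\in\mathcal Z$. Then $|S\cap W_0|=h$. Comparing $W_0$ with the sets of the second kind, we get $|S\cap C|=|S\cap C^*|$ for every class $C$. Comparing it with the sets of the third kind, we get
$$|S\cap X_E|=|S\cap Y_E^*|=|S\cap Y_E|$$
for every equation $E$. So the numbers $|S\cap C|$ are an integer solution of both systems. On the $q$-system they form a multiple $t\cdot(a_j)$ of the generator. On the $g$-system they form a multiple $\varepsilon\cdot(a'_j)$, and $\varepsilon\in\{0,1\}$ because those classes have sizes $a'_j$. Adding up,
$$h=|S\cap W_0|=tq+\varepsilon g,$$
where the last term is absent if $g=0$. As $g\equiv2h\pmod q$, either $h\equiv0$ or $h\equiv2h\pmod q$. In both cases $q$ divides $h$, contrary to the assumption. Lemma \ref{main-lemma} is proved. \qed

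\begin{thebibliography}{99}

\bibitem{ATV} N. Alon, Zs. Tuza and M. Voigt, Choosability and fractional chromatic numbers, Discrete Math. 165/166 (1997), 31--38.

\bibitem{AV} N. Alon and V. H. Vu, Anti-Hadamard matrices, coin weighing, threshold gates, and indecomposable hypergraphs, J. Combin. Theory Ser. A 79 (1997), 133--160.

\bibitem{APT} B. Aspvall, M. F. Plass and R. E. Tarjan, A linear-time algorithm for testing the truth of certain quantified Boolean formulas, Inform. Process. Lett. 8 (1979), 121--123.

\bibitem{BK} A. Bankevich and D. Karpov, Bounds of a number of leaves of spanning trees, arXiv:1111.3266.

\bibitem{Cranston} D. W. Cranston, A characterization of $(4,2)$-choosable graphs, J. Graph Theory 92 (2019); arXiv:1708.05488.

\bibitem{DHS} Z. Dvo\v{r}\'ak, X. Hu and J.-S. Sereni, A $4$-choosable graph that is not $(8:2)$-choosable, Adv. Comb. (2019), Paper No. 5.

\bibitem{ERT} P. Erd\H{o}s, A. L. Rubin and H. Taylor, Choosability in graphs, Congr. Numer. 26 (1980), 125--157.

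\bibitem{GS} V. S. Grinberg and S. V. Sevast'yanov, Value of the Steinitz constant, Funct. Anal. Appl. 14 (1980), 125--126.

\bibitem{GX} Y. Gu and R. Xu, The strong fractional choice number can exceed the choice number by an arbitrarily large amount, arXiv:2611.03236.

\bibitem{Hastad} J. H{\aa}stad, On the size of weights for threshold gates, SIAM J. Discrete Math. 7 (1994), 484--492.

\bibitem{HL} X. Hu and J. Li, Counterexamples to relaxed multiplication in list coloring, arXiv:2611.03151.

\bibitem{MPZ} J. Meng, G. J. Puleo and X. Zhu, On $(4,2)$-choosable graphs, J. Graph Theory 85 (2017), 412--428.

\bibitem{TV} Zs. Tuza and M. Voigt, Every $2$-choosable graph is $(2m,m)$-choosable, J. Graph Theory 22 (1996), 245--252.

\bibitem{Vizing} V. G. Vizing, Coloring the vertices of a graph in prescribed colors (in Russian), Diskret. Analiz 29 (1976), 3--10.

\bibitem{Voigt} M. Voigt, On list colourings and choosability of graphs, Habilitationsschrift, TU Ilmenau, 1998.

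\bibitem{XZ} R. Xu and X. Zhu, Multiple list colouring of $3$-choice critical graphs, arXiv:2006.15614.

\end{thebibliography}

\end{document}
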